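\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dih}{\mathfrak{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pialg}{\pi_1^{\mathrm{alg}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Campedelli surfaces with a Godeaux quotient]{The fundamental groups of numerical Campedelli surfaces with a Godeaux quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a minimal complex surface of general type with $p_g=0$ and $K^2=2$, with an involution whose quotient has a minimal resolution $S$ of general type. We determine all pairs $(\pialg(X),\pialg(S))$. There are exactly seventeen, and each occurs as a pair of topological fundamental groups. In particular, if $S$ is simply connected, then $\pialg(X)$ is cyclic of order $1$, $3$, $5$ or $7$, and all four orders occur. The examples are equivariant $\Q$-Gorenstein smoothings of two copies of a rational surface glued along a rational curve.
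\end{abstract}

\maketitle

\section{Introduction}

A minimal complex surface of general type with $p_g=0$ is called a \emph{numerical Godeaux surface} if $K^2=1$ and a \emph{numerical Campedelli surface} if $K^2=2$. The two classes are linked by involutions. Let $\sigma$ be an involution of a numerical Campedelli surface $X$, and let $S$ be the minimal resolution of $Y=X/\sigma$. Then $S$ is of general type if and only if the fixed locus of $\sigma$ consists of four points, and in that case $S$ is a numerical Godeaux surface; Barlow~\cite{Barlow-Invent}, Calabri--Mendes Lopes--Pardini~\cite{CMP}. We call such a $\sigma$ a \emph{Godeaux involution}, and we write $Y^\circ$ for the smooth locus of $Y$.

Barlow~\cite{Barlow-Invent} obtained her simply connected Godeaux surface in this way, from a surface with $\pi_1(X)=\Z_5$. She also showed that $|\pialg(X)|\in\{1,3,5,7,9\}$ whenever $S$ is simply connected. Reid's notes on her work~\cite{Reid-notes} predict that $1$, $3$, $5$ occur and regard $7$ and $9$ as unlikely. Examples in which $S$ is not simply connected were found by Catanese~\cite{Catanese}, Barlow~\cite{Barlow-Duke} and Calabri--Mendes Lopes--Pardini~\cite{CMP}, with $|\pi_1(X)|=5$, $8$ and $9$ respectively.

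H.~Park--D.~Shin--Urz\'ua~\cite{PSU} constructed an example in which both $X$ and $S$ are simply connected. They asked which other groups occur, and in particular whether $\pi_1(X)=\Z_3$ is possible with $S$ simply connected. We answer these questions for Godeaux involutions.

\begin{maintheorem}[Theorems~\ref{theorem:necessary} and~\ref{theorem:existence}]
Let $X$ be a numerical Campedelli surface with a Godeaux involution. Then the algebraic fundamental groups of $S$, $Y^\circ$ and $X$ are as in one of the fourteen rows below.
\[
\begin{array}[t]{c|c|c}
S & Y^\circ & X\\ \hline
1 & \Z_2 & 1\\
1 & \Dih_3 & \Z_3\\
1 & \Dih_5 & \Z_5\\
1 & \Dih_7 & \Z_7\\
\Z_2 & \Z_2^2 & \Z_2\\
\Z_2 & \Dih_4 & \Z_4 \text{ or } \Z_2^2\\
\Z_2 & \Dih_6 & \Z_6 \text{ or } \Dih_3\\
\Z_2 & G(8,3) & \Z_8 \text{ or } Q_8
\end{array}
\qquad\qquad
\begin{array}[t]{c|c|c}
S & Y^\circ & X\\ \hline
\Z_3 & \Z_6 & \Z_3\\
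\Z_3 & \Dih_3\times\Z_3 & \Z_3^2\\
\Z_4 & \Z_4\times\Z_2 & \Z_4\\
\Z_4 & G(8,5) & \Z_8\\
\Z_4 & N_{16} & \Z_4\times\Z_2\\
\Z_5 & \Z_{10} & \Z_5
\end{array}
\]
Conversely, each of these seventeen possibilities occurs, with the listed groups as topological fundamental groups.
\end{maintheorem}

The first row is the theorem of \cite{PSU}. The first four rows settle Barlow's list: the orders $3$ and $7$ occur and the order $9$ does not. The restriction in the theorem concerns algebraic fundamental groups; we do not prove that $\pi_1(X)$ is always finite.

The row $\Dih_6$ contains a surface $X$ whose fundamental group is the symmetric group $\Dih_3$. This contradicts the main statement of Naie~\cite{Naie}, which is quoted in \cite{PSU}. We do not use that statement, and we have not located the error in its proof. Our example is built from the explicit equation~\eqref{equation:sextic}.

The closest earlier result to the row $\Dih_7$ is due to Szab\'o~\cite[\S\S6.12--6.13]{Szabo}. By a computer calculation of vanishing cycles, he found simply connected Godeaux surfaces with eight $(-2)$-curves whose complement has fundamental group $\Dih_7\times\Z_2$. It may be possible to derive that row from his surfaces. Our proof is independent of them and needs no computer.

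For the construction we adapt the $\Q$-Gorenstein smoothing method of Y.~Lee--J.~Park~\cite{Lee-Park} to reducible surfaces. We glue two copies of a singular rational surface along a rational curve, using an involution of the curve. The involution exchanging the copies has two fixed points, and each splits into two under an equivariant smoothing; Theorem~\ref{theorem:gluing}. The deformation theory is that of Hacking~\cite{Hacking}. Non-normal Gorenstein Godeaux surfaces were constructed by gluing in Franciosi--Pardini--Rollenske~\cite{FPR}, and the semi-smooth ones were smoothed in Fantechi--Franciosi--Pardini~\cite{FFP}.

Sections~\ref{section:ruled} and~\ref{section:elliptic} describe the rational surfaces to be glued, and Section~\ref{section:obstruction} proves that their obstruction spaces vanish. Section~\ref{section:groups} shows that no other groups occur.

\subsection*{Notations}

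We write $\Z_n=\Z/n\Z$. For $k^2\equiv1 \pmod n$, let $G(n,k)=\Z_n\rtimes\Z_2$, where $\Z_2$ acts by multiplication by $k$. Thus $\Dih_n=G(n,-1)$ is dihedral of order $2n$. The quaternion group is $Q_8$, and $N_{16}=(\Z_4\times\Z_2)\rtimes\Z_2$ with action $(a,b)\mapsto(a,a+b)$.

A chain of smooth rational curves with self-intersections $-b_1,\dots,-b_l$ is denoted by $[b_1,\dots,b_l]$. If all $b_j\ge2$, the same symbol denotes the continued fraction $n/a=b_1-1/(b_2-\cdots)$. We call $n$ the \emph{order} of the chain, and we call the chains $n/a$ and $n/(n-a)$ \emph{dual}. Curves keep their names under proper transform.

\section{Numerical Campedelli surfaces from star-shaped configurations}
\label{section:gluing}

Let $Z$ be a smooth projective rational surface. A \emph{star} on $Z$ is a simple normal crossing divisor $B$ consisting of a $(-2)$-curve $D$ and four disjoint chains with all $b_j\ge2$, called the \emph{arms}. We require that $D$ meets the $i$-th arm in one point $p_i$, which lies on its first curve. We also require a fixed point free involution $\tau$ of $\{1,2,3,4\}$ which exchanges dual arms. It is induced by a unique involution of $D\cong\PP^1$, again denoted by $\tau$.

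Let $Z\to W$ be the contraction of the arms. An arm $n/a$ raises $D^2$ by $a/n$, so $D^2=0$ on $W$. We call the star \emph{admissible} if
\begin{itemize}
\item[(A1)] $\rho(Z)=r+4$, where $r$ is the number of components of $B$;
\item[(A2)] $K_W+D$ is nef;
\item[(A3)] $H^2(Z,\T_Z(-\log B))=0$.
\end{itemize}

Put $U=Z\setminus B$. Let $h$ be a meridian of $D$, and let $\gamma_i$ be a meridian of the first curve of the $i$-th arm. The boundary $L$ of a regular neighborhood of $B$ is Seifert fibered over $D$ with general fiber $h$. Hence
\[
\pi_1(L)/\langle h\rangle=\pi_1^{\mathrm{orb}}(D)=\langle\gamma_1,\dots,\gamma_4\mid \gamma_i^{n_i},\ \gamma_1\gamma_2\gamma_3\gamma_4\rangle,
\]
where $n_i$ is the order of the $i$-th arm. If $h$ is trivial in $\pi_1(U)$, we get a homomorphism $\varphi\colon\pi_1^{\mathrm{orb}}(D)\to\pi_1(U)$.

\begin{theorem}\label{theorem:gluing}
An admissible star gives a numerical Campedelli surface $X$ with a Godeaux involution $\sigma$. Suppose that $h$ is trivial in $\pi_1(U)$, that $\varphi$ is surjective, and that $\tau$ preserves $\ker\varphi$. Then $\pi_1(X)\cong\pi_1(U)$, and the outer action of $\sigma$ on this group is induced by $\tau$.
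\end{theorem}

\begin{proof}
\emph{The singular surface.} Let $X_0$ be the union of two copies of $W$, glued along $D$ by $\tau$. At the image of an arm $n/a$, the pair $(W,D)$ is the quotient of $(\C^2_{x,z},\{x=0\})$ by $\Z_n$ with weights $(a,1)$. Since $\tau$ exchanges dual arms, $X_0$ has the local form
\[
\{xy=0\}\subset\C^3/\Z_n,\qquad\text{with weights }(a,-a,1),
\]
at four points. It has normal crossings along the rest of $D$.

Exchanging the two copies defines an involution $\sigma$ of $X_0$ which restricts to $\tau$ on $D$. It has two fixed points. Both are normal crossing points, and near them $\sigma(x,y,z)=(y,x,-z)$. Two copies of an ample line bundle on $W$ glue along $D\cong\PP^1$, so $X_0$ is projective. The sequence $0\to\OO_{X_0}\to\OO_W^{\oplus2}\to\OO_D\to0$ gives $H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$.

\emph{The smoothing.} By Hacking~\cite[\S3]{Hacking}, the $\Q$-Gorenstein deformations of $X_0$ are the deformations of its canonical covering stack. This stack has normal crossings, so there are no local obstructions. The local-to-global spectral sequence therefore gives the following criterion. If
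\begin{equation}\label{equation:criterion}
H^1(\T^1_{\mathrm{QG}})=0\quad\text{and}\quad H^2(\T_{X_0})^\sigma=0,
\end{equation}
then the $\sigma$-equivariant $\Q$-Gorenstein deformations are unobstructed, and every invariant section of $\T^1_{\mathrm{QG}}$ is induced by one of them.

On the stack, $\T^1$ is the tensor product of the two normal bundles of $D$. It has degree $2D^2=0$, and the stabilizers act trivially on it. Hence $\T^1_{\mathrm{QG}}\cong\OO_D$. A nowhere vanishing section is $\sigma$-invariant, because the deformation $xy=t$ is invariant at a fixed point.

For the second condition in \eqref{equation:criterion}, consider the exact sequence
\[
0\to\T_{X_0}\to\T_W(-\log D)^{\oplus2}\to\T_D(-\textstyle\sum p_i)\to0,
\qquad (v_1,v_2)\mapsto v_1|_D-\tau_*(v_2|_D).
\]
We have $H^2(\T_W(-\log D))=H^2(\T_Z(-\log B))=0$. Indeed, $\T_W(-\log D)$ is the direct image of $\T_Z(-\log B)$. Near an arm the situation is toric, and $\T_Z(-\log B)$ contains a trivial bundle with cokernel supported on a curve which is not contracted. So the higher direct image vanishes.

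The involution $\sigma$ acts on $H^1(\T_D(-\sum p_i))$ by $-\tau_*$. Choose a coordinate on $D$ with $\tau(z)=-z$, so that the $p_i$ are $\pm\alpha,\pm\beta$. The dual space is spanned by $dz^2/((z^2-\alpha^2)(z^2-\beta^2))$, which is $\tau$-invariant. So $\sigma$ acts by $-1$, and \eqref{equation:criterion} follows.

We obtain an equivariant deformation of $X_0$ over a disk, with local equation $xy=t$ in $\C^3$ or $\C^3/\Z_n$ along $D$. It is projective because $H^2(\OO_{X_0})=0$.

\emph{The general fiber.} Let $X$ be a very general fiber. It is smooth, since $\Z_n$ acts freely away from the origin, and it has $p_g=q=0$ by semicontinuity. By (A2), $K_{X_0}$ is nef, hence so is $K_X$.

The local equations show that $X$ is the union of two copies of the complement of a regular neighborhood of $B$. They are glued along $L$ by a fiber-preserving map covering $\tau$, and $\sigma$ exchanges them. By (A1),
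\[
e(X)=2e(U)=2\bigl(\rho(Z)+2-(r+1)\bigr)=10,
\]
so $K_X^2=2$ by Noether's formula. Each fixed point on $X_0$ gives the two fixed points $x=y=\pm\sqrt t$, $z=0$ on $X$. Thus $\sigma$ is a Godeaux involution.

Finally, under the stated hypotheses van Kampen's theorem gives
\[
\pi_1(X)=\pi_1^{\mathrm{orb}}(D)/(\ker\varphi\cdot\tau_*\ker\varphi)=\pi_1(U).
\]
The action of $\sigma$ is read off from its action on $L$.
\end{proof}

\subsection*{Computing fundamental groups}

We use two standard facts. First, $H_1(U)$ is generated by the meridians $\mu(C)$ of the components $C$ of $B$, with relations
\begin{equation}\label{equation:H1}
\sum_C(\alpha\cdot C)\,\mu(C)=0,\qquad\alpha\in\Pic Z.
\end{equation}
If $h=0$, the $\gamma_i$ already generate it.

Second, let $V\to\PP^1$ be a surjective morphism from a smooth quasi-projective surface, with connected general fiber $F$. Give each point of $\PP^1$ the greatest common divisor of the multiplicities in its fiber as orbifold weight. Then
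\begin{equation}\label{equation:fibration}
\pi_1(F)\to\pi_1(V)\to\pi_1^{\mathrm{orb}}(\PP^1)\to1
\end{equation}
is exact; cf.~Catanese--Keum--Oguiso~\cite{CKO}.

Since $\sigma$ has a fixed point, $\pi_1(Y^\circ)=\pi_1(X)\rtimes\Z_2$. Therefore:

\begin{corollary}\label{corollary:cyclic}
Suppose that an admissible star has $\pi_1(U)\cong\Z_n$, $h=0$, and $\gamma_{\tau(i)}=k\gamma_i$ for all $i$. Then it gives a Godeaux involution with $\pi_1(X)=\Z_n$ and $\pi_1(Y^\circ)=G(n,k)$.
\end{corollary}

\section{Examples from ruled surfaces}
\label{section:ruled}

Condition (A3) for the stars of this section and the next will be proved in Section~\ref{section:obstruction}.

\subsection{Rulings with four sections}\label{subsection:four}

Let $V_1$ be the blow-up of $\PP^1_t\times\PP^1_x$ at $(0,0)$, $(1,1)$, $(\infty,\infty)$, ruled by $t$. It is the del Pezzo surface of degree five. Its ten $(-1)$-curves are the disjoint sections $S_1,\dots,S_4$ given by $x=0,1,\infty,t$, and the components of the fibers
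\[
T_{12}+T_{34},\qquad T_{13}+T_{24},\qquad T_{14}+T_{23},
\]
where $T_{ij}$ meets $S_i$ and $S_j$.

Let $V_2$ be the minimal resolution of the double cover of $V_1$ branched along the first two of these fibers. On $V_2$ we have $S_i^2=-2$. The two branch fibers become chains $T_{12}+M+T_{34}$ and $T_{13}+M'+T_{24}$ of type $[1,2,1]$, and there are two fibers of the form $T_{14}+T_{23}$.

We use three modifications of a point $P\cap Q$.
\begin{itemize}
\item $P+Q$: blow up the point once.
\item $2P+Q$: blow up once more, on $P$. This inserts $[1,2]$ between $P$ and $Q$.
\item $3P+2Q$: blow up also the node of that chain. This inserts $[2,1,3]$.
\end{itemize}
After the modification $pP+qQ$, the meridian of the new $(-1)$-curve is $p\mu(P)+q\mu(Q)$.

Define $Z'\to V_d$ by one of the following lists of modifications.
\[
\begin{array}{c|c|l}
 & d & \\ \hline
\text{(a)}&1& T_{12}+2S_2,\ \ 3T_{34}+2S_4,\ \ T_{12}+T_{34},\ \ T_{24}+S_4,\ \ T_{13}+S_1,\ \ T_{13}+S_3\\
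\text{(b)}&1& T_{12}+2S_2,\ \ 3T_{34}+2S_4,\ \ T_{12}+T_{34},\ \ T_{23}+S_3,\ \ T_{14}+S_1,\ \ T_{14}+S_4\\
\text{(c)}&1& T_{12}+2S_2,\ \ T_{34}+2S_3,\ \ T_{12}+T_{34},\ \ T_{24}+S_4,\ \ T_{13}+S_1,\ \ T_{13}+T_{24}\\
\text{(d)}&2& T_{13}+S_3,\ \ M'+T_{24},\ \ T_{34}+S_4,\ \ 2T_{24}+S_4
\end{array}
\]
Then $Z'$ contains the following disjoint chains, where $\bullet$ is an exceptional curve.
\[
\begin{array}{c|c|c|c|c|c}
 &1&2&3&4&\text{orders}\\ \hline
\text{(a)}& S_1,T_{12},\bullet & S_2,T_{24},T_{13} & S_3,T_{34},\bullet & S_4,\bullet &\\
 &[2,3,2]&[3,2,3]&[2,4,2]&[3,3]&8,12,12,8\\ \hline
\text{(b)}& S_1,T_{12},\bullet & S_2,T_{23},T_{14} & S_3,T_{34},\bullet & S_4,\bullet &\\
 &[2,3,2]&[3,2,3]&[2,4,2]&[3,3]&8,12,12,8\\ \hline
\text{(c)}& S_1,T_{12},\bullet & S_2,T_{24} & S_3,T_{13} & S_4,T_{34},\bullet &\\
 &[2,3,2]&[3,3]&[3,3]&[2,3,2]&8,8,8,8\\ \hline
\text{(d)}& S_1,T_{13},M' & S_2,T_{24} & S_3,T_{34},M & S_4,\bullet &\\
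 &[2,2,3]&[2,4]&[3,2,2]&[4,2]&7,7,7,7
\end{array}
\]
Let $D$ be a general fiber, and let $Z$ be the blow-up of $Z'$ at two general points of $D$. Then $D$ and the four chains form a star. We take $\tau=(14)(23)$ in (a), (b), (d). In (c) we take either $\tau=(12)(34)$ or $\tau=(13)(24)$.

\begin{proposition}\label{proposition:four}
These stars are admissible. The group $\pi_1(Y^\circ)$ is $\Dih_4$ in \textup{(a)}, $\Z_4\times\Z_2$ in \textup{(b)}, $G(8,3)$ and $G(8,5)$ for the two choices in \textup{(c)}, and $\Dih_7$ in \textup{(d)}.
\end{proposition}

\begin{proof}
Each modification creates exactly one curve outside $B$. So $\rho(Z)-r$ equals $5+6+2-9=4$ for $d=1$ and $8+4+2-10=4$ for $d=2$. This is (A1).

Let $W'$ be the contraction of the arms in $Z'$. Since $K_W+D$ is the pull-back of $N=K_{W'}+D$, it suffices to show that $N$ is nef. Intersecting with the fiber components and with $S_1$ gives $2K_{V_d}+\sum S_i\equiv(d-4)D$. Let $\Delta$ be the sum of the $S_i$ and of one singular fiber all of whose components belong to the arms. Then
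\[
K_{V_d}+\tfrac12\Delta+D\equiv\tfrac{d-1}{2}D.
\]
The pair $(V_d,\frac12\Delta)$ is canonical, and $\Delta$ is contracted in $W'$. Hence $N$ is numerically a nonnegative combination of $D$ and the new $(-1)$-curves.

We have $N\cdot D=2-\sum1/n_i>0$. In the pull-back of $N$, written as $K_{Z'}+D$ plus exceptional curves, the $j$-th curve of an arm of order $n$ has coefficient $1-\lambda_j$, where
\[
\lambda_0=0,\qquad\lambda_1=1/n,\qquad\lambda_{j+1}=b_j\lambda_j-\lambda_{j-1}.
\]
A new $(-1)$-curve meets two such curves, so its degree is $1-\lambda-\lambda'$. The largest value of $\lambda+\lambda'$ is $\frac7{12}+\frac38$ in (a) and (b), $\frac34$ in (c), and $\frac67$ in (d). This proves (A2).

An exceptional curve of $Z\to Z'$ meets $B$ once, on $D$. So $h$ is trivial, and $\pi_1(U)$ is the fundamental group of the complement $U'$ of the arms in $Z'$.

Let $d=1$. Two intersecting $(-1)$-curves of $V_1$ do not belong to the arms, and $U'$ contains the complement of the other eight as a Zariski open set. After an automorphism of $V_1$, the two curves are the diagonal and the exceptional curve over $(0,0)$. So $\pi_1(U')$ is a quotient of $\pi_1(\PP^1\setminus\{0,1,\infty\})^2$ in which the loops about $0$ in the two factors are inverse to each other. These loops are then central, and $\pi_1(U')$ is abelian.

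Write $t_{ij}=\mu(T_{ij})$, with $t_{ij}=0$ if $T_{ij}$ is not in an arm. The relations \eqref{equation:H1} say that the meridian of each of the ten curves is the sum of those of its three neighbors in $V_1$, and that $p\mu(P)+q\mu(Q)=0$ for each modification. We solve them, starting with the unused fiber and the modifications.
\begin{itemize}
\item[(a)] We get $(\gamma_i)=(s,-s,s,-s)$, $t_{12}=-t_{34}=2s$, and $t_{24}=-t_{13}=s$. The curve $S_2$ gives $4s=0$.
\item[(b)] We get $(\gamma_i)=(s,-s,-s,s)$, $t_{12}=-t_{34}=2s$, and $t_{23}=-t_{14}=s$. The modification $3T_{34}+2S_4$ gives $4s=0$.
\item[(c)] Put $s=\gamma_2$. We get $\gamma_3=-s$, $\gamma_4=-\gamma_1$, $t_{34}=-t_{12}=2s$, and $t_{24}=-t_{13}=\gamma_1$. The curves $S_2$ and $S_1$ give $\gamma_1=3s$ and $8s=0$.
\end{itemize}
In each case these values satisfy the remaining relations. So Corollary~\ref{corollary:cyclic} applies with $(n,k)=(4,-1)$ in (a), $(4,1)$ in (b), and $(8,3)$, $(8,5)$ in (c).

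In (d), take $T_{14}$ and $T_{23}$ from different fibers. The disjoint chains
\[
(M',T_{13},S_1,T_{14},S_4,\bullet)=[3,2,2,1,4,2],\quad
(T_{24},S_2,T_{23},S_3,T_{34},M)=[4,2,1,3,2,2]
\]
support two fibers of another ruling of $Z'$. In both, the $(-1)$-curve has multiplicity $7$. By \eqref{equation:fibration}, $\pi_1(U')=\Z_7$. The two $(-1)$-curves give $\gamma_4=-\gamma_1$ and $\gamma_3=-\gamma_2$, so $k=-1$.
\end{proof}

\subsection{A ruling with three bisections}\label{subsection:three}

Take affine coordinates $(t,x)$ on the Hirzebruch surface $\mathbb{F}_2$, with negative section $\Sigma_\infty=\{x=\infty\}$. Let $\Sigma_0=\{x=0\}$. Consider the anticanonical curves $C_j=\{x^2=P_j(t)\}$, where
\[
P_1=2t(t-1)^2,\qquad P_2=-(t-1)(t+1)^2,\qquad P_3=-4t^2(t+1).
\]
They have nodes at $(1,0)$, $(-1,0)$, $(0,0)$ respectively, and each node lies on exactly one of the other two curves. Since
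\[
P_1-P_2=(t-1)(3t^2+1),\qquad P_1-P_3=2t(3t^2+1),
\]
the three curves have four common points over $3t^2+1=0$. They are all tangent to the fiber $F'=\{t=\infty\}$ at $F'\cap\Sigma_0$.

Blow up the three nodes and the four common points. Then blow up $F'\cap\Sigma_0$, with exceptional curve $F''$, and finally $F'\cap F''$, with exceptional curve $E$. The resulting surface $Z_0$ has $\rho=11$. The $C_j$ are disjoint $(-3)$-curves with
\begin{equation}\label{equation:-3K}
C_1+C_2+C_3\sim-3K_{Z_0}.
\end{equation}
The $(-1)$-curve $E$ meets the first curve of each of the five disjoint chains
\[
C_1,\quad C_2,\quad C_3,\quad (F',\Sigma_\infty)=[2,2],\quad (F'',\Sigma_0)=[2,2].
\]
Let $B_0$ be the union of $E$ and these chains. In Section~\ref{section:obstruction} we prove:

\begin{lemma}\label{lemma:deform}
There is an arbitrarily small deformation $(Z,B)$ of $(Z_0,B_0)$ which smooths the node $E\cap C_3$, keeps the other nodes of $B_0$, and satisfies \textup{(A3)}.
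\end{lemma}

The curve $E+C_3$ deforms to a $(-2)$-curve $D$. So $B$ is a star with arms $C_1$, $C_2$, $(F',\Sigma_\infty)$, $(F'',\Sigma_0)$, numbered in this order.

\begin{proposition}\label{proposition:three}
This star is admissible. We have $\pi_1(Y^\circ)=\Z_6$ for $\tau=(14)(23)$, and $\pi_1(Y^\circ)=\Dih_3$ for $\tau=(13)(24)$.
\end{proposition}

\begin{proof}
Condition (A1) holds since $r=7$. The $(-1)$-curve $E$ persists on $Z$, and \eqref{equation:-3K} gives $K_W+D\equiv\frac13(2D+E)$. On $W$ we have $D^2=0$ and $E^2=1$, so (A2) holds.

We show that $h$ is central in $\pi_1(U)$. The ruling by $t$ persists on $Z$. It has a section, and $F'+2E+F''$ is the only fiber containing a component of $B$. By \eqref{equation:fibration}, $\pi_1(U)$ is generated by loops in a general fiber.

On $Z_0$, choose a general fiber inside a regular neighborhood $\mathcal N$ of $B_0$. This is possible because $B_0$ contains a whole fiber. The meridian of $E$ is the general Seifert fiber of $\partial\mathcal N$, so it commutes in $\mathcal N\setminus B_0$ with the loops in the chosen fiber. Finitely many generating loops, and the homotopies expressing this commutation, lie in a compact subset of $Z_0\setminus B_0$. They carry over to $Z\setminus B$, where the meridian of $E$ becomes $h$. Hence $h$ is central.

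The group $\pi_1(U)/\langle h\rangle$ is the fundamental group of the complement of the four arms. The arms deform equisingularly, so we may compute it on $Z_0$. Let $e$ be the exceptional curve over $(0,0)$, and let $f$ be the curve $t=1$. The disjoint chains $(F'',\Sigma_0,e,C_1)$ and $(F',\Sigma_\infty,f,C_2)$ are both of type $[2,2,1,3]$. They support two fibers of a ruling, in which $e$ and $f$ have multiplicity $3$. So $\pi_1(U)/\langle h\rangle=\Z_3$, and $\pi_1(U)$ is abelian.

Now apply \eqref{equation:H1}. The classes $C_1$, $C_2$, $C_3$ give $h=3\gamma_1=3\gamma_2$ and $2h=0$. The exceptional curve over a common point gives $\gamma_1+\gamma_2+h=0$, whence $5h=0$. So $h=0$ and $\pi_1(U)=\Z_3$. The classes $e$ and $\Sigma_0$ give $\gamma_4=2\mu(\Sigma_0)=-2\gamma_1=\gamma_1$. Similarly $\gamma_3=\gamma_2=-\gamma_1$. Corollary~\ref{corollary:cyclic} finishes the proof.
\end{proof}

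\section{Examples from rational elliptic surfaces}
\label{section:elliptic}

Let $H$ be a relatively minimal rational elliptic surface with a triple fiber $3\Phi$, so that $K_H\sim-\Phi$. Suppose that $H$ carries the following data.
\begin{itemize}
\item[(H1)] A $(-1)$-curve $D$, and an irreducible nodal fiber $C\sim3\Phi$ whose node $o$ lies on $D$.
\item[(H2)] Three disjoint chains of $(-2)$-curves $A$, $A'$ and $(B_1,B_2,B_3)$, with $D\cdot A=D\cdot A'=D\cdot B_1=1$ and $D\cdot B_2=D\cdot B_3=0$.
\item[(H3)] A one-parameter deformation which keeps these five curves and the nodal curve $C$, and in which $D$ moves off the node to first order.
\end{itemize}
Let $Z$ be the blow-up of $H$ at $o$, with exceptional curve $E$. Then $D$ is the center of a star with arms
\[
A=[2],\qquad A'=[2],\qquad C=[4],\qquad (B_1,B_2,B_3)=[2,2,2].
\]

\begin{lemma}\label{lemma:Halphen}
This star is admissible.
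\end{lemma}

\begin{proof}
We have $\rho(Z)=11$ and $r=7$. From $-3K_Z\sim C-E$ we get $K_W+D\equiv D+\frac13E$. This is nef, because $D^2=E^2=0$ on $W$. For (A3) see Section~\ref{section:obstruction}.
\end{proof}

\subsection{A surface with a fiber of type $IV^*$}

Consider the sextic
\begin{equation}\label{equation:sextic}
y^2-vxy+v^3y=x^3+uvx^2+\varepsilon u^2v^2x+u^3v^3
\end{equation}
in $\PP(1,1,2,3)$, with coordinates $(u:v:x:y)$ and $\varepsilon$ small. The curve $\Phi=\{u=0\}$ is a smooth elliptic curve. The point $(1:0:0:0)$ is a rational double point of type $D_4$: for the weights $(2,2,3)$ on $(v,x,y)$, its principal part is $y^2=x^3+vx^2+\varepsilon v^2x+v^3$. In particular the sextic is not an elliptic cone, so it is a del Pezzo surface of degree one with rational double points.

Let $H_\varepsilon$ be its minimal resolution, blown up at $(0:1:0:0)$, and let $D$ be the new exceptional curve. Near that point, $y$ is a unit times a cubic form in $(u,x)$. So $t=y/u^3$ is a morphism $H_\varepsilon\to\PP^1$ with fiber $3\Phi$ over $\infty$. Put $x=u\xi$. Before the double points are resolved, the other fibers are the plane cubics
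\begin{equation}\label{equation:cubics}
t^2u^3+t(v^3-uv\xi)=\xi^3+v\xi^2+\varepsilon v^2\xi+v^3,
\end{equation}
and $D$ is cut out on them by $u=0$. We take $H=H_0$.

The fiber $C$ over $t=1$ is the irreducible cubic $v\xi(\xi+u)=u^3-\xi^3$. Its node $u=\xi=0$ lies on $D$. This is (H1).

The cubic over $t=0$ consists of three distinct lines through the $D_4$ point. The function $y$ vanishes to order $3$ on the central exceptional curve. So this fiber of $H$ has seven components, one of multiplicity $3$, and is of type $IV^*$. We write it as
\[
3B_3+2(B_2+R+R')+(B_1+A+A'),
\]
where the three lines $B_1$, $A$, $A'$ meet $B_2$, $R$, $R'$ respectively. This gives (H2).

The fiber $IV^*$ persists on $H_\varepsilon$. Differentiating \eqref{equation:cubics} in the chart $v=1$ shows that the nondegenerate critical point of $t$ near $o$ has $u=-\varepsilon+O(\varepsilon^2)$. This is (H3).

\begin{proposition}\label{proposition:D6}
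This star gives a Godeaux involution with $\pi_1(X)=\Dih_3$ and $\pi_1(Y^\circ)=\Dih_6$.
\end{proposition}

\begin{proof}
The multiple fibers of $t\colon U\to\PP^1$ are $2R+2R'$, $2E$ and $3\Phi$. By \eqref{equation:fibration} there is an exact sequence
\[
1\to K\to\pi_1(U)\to\Dih_3\to1,
\]
where $K$ is generated by loops in a general fiber. Note that $h\in K$.

Let $\mathcal N$ be the preimage in $Z$ of a small disk about $t=0$. The fiber $IV^*$ is a tree of rational curves, and $D\cap\mathcal N$ consists of three transversal disks. So $\pi_1(\mathcal N\setminus B)$ is generated by meridians, subject to the relations of Mumford~\cite{Mumford}, with trivial meridians for $R$ and $R'$. Put $b=\mu(B_3)$. The relations give
\[
\mu(B_2)=b^2,\qquad\mu(B_1)=b^3,\qquad\mu(A)=\mu(A')=b^{-1},
\]
and the meridians of the three disks are $b^4$, $b^{-2}$, $b^{-2}$. Hence $K\subset\langle b\rangle$. Since $B_3$ has odd multiplicity, $b$ maps to a reflection in $\Dih_3$. So $K=\langle b^2\rangle$ is generated by a meridian of $D$.

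The centralizer of $K$ is normal and contains $b$, so it is all of $\pi_1(U)$. As $H_2(\Dih_3,\Z)=0$, the central subgroup $K$ injects into $H_1(U)$. But \eqref{equation:H1} for $\alpha=\Phi$ says that $h=0$ in $H_1(U)$. Therefore $K=1$ and $\pi_1(U)=\Dih_3$.

The curves $A$, $A'$, $C$, $B_1$ have multiplicity one in their fibers, so all $\varphi(\gamma_i)$ are reflections. Suppose that the image of $\varphi$ had order two. Then the degree three map $t\colon D\to\PP^1$ would lift to, and hence coincide with, the triple cover defined by this subgroup. That cover is ramified over $0$, whereas $t|_D=\xi^3+\xi^2+1$ is not. So $\varphi$ is surjective.

Finally, $\varphi$ factors through $\pi_1^{\mathrm{orb}}(D)/\langle\!\langle\gamma_i^2\rangle\!\rangle=\Z^2\rtimes\{\pm1\}$. Here $\Z^2$ is the fundamental group of the elliptic double cover of $D$ branched at the $p_i$, and the kernel of the induced map is a subgroup of $\Z^2$. The involution $\tau$ lifts to a translation of this elliptic curve, so it preserves every subgroup of $\Z^2$. By Theorem~\ref{theorem:gluing}, $\pi_1(X)=\Dih_3$. All automorphisms of $\Dih_3$ are inner and its center is trivial, so $\pi_1(Y^\circ)=\Dih_3\times\Z_2=\Dih_6$.
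\end{proof}

\subsection{A surface with a fiber of type $I_4$}

Let $\omega$ be a primitive cube root of unity, and let $m\in\C$ be transcendental. Let $\Phi\subset\PP^1_x\times\PP^1_y$ be the curve of bidegree $(2,2)$ parametrized by
\[
z\mapsto(z+m/z,\ z-1/z).
\]
It has a node at $(\infty,\infty)$, and its smooth locus is $\C^*$. The involution $\theta(x,y)=(-x,-y)$ acts on it by $z\mapsto-z$.

The curves of bidegree $(1,1)$ through $z=\omega$ and $z=m$ form a pencil. They meet $\Phi$ in two more points $z_1,z_2$ with $z_1z_2=-\omega^2$, and $z_1+z_2$ is an affine coordinate on the pencil. Let $D$ be the member through the fixed point $o=(0,\infty)$ of $\theta$. It has an equation $xy+ax+c=0$. Comparing the coefficients of $z$ and $z^3$ in the resulting quartic gives
\[
z_1+z_2=\frac{m-1+m^{-1}}{\omega-1}.
\]
Then $(z_1-z_2)^2$ has simple zeros as a function of $m$, so $z_1$ and $z_2$ are conjugate over $\Q(\omega,m)$. It follows that $m$ and $z_1$ are multiplicatively independent. Indeed, multiplying a relation $z_1^jm^k=1$ by its conjugate gives $k=0$, and $z_1$ is transcendental. The curve $D$ is irreducible, because it does not contain the points $z^2=-m$ at which $x=0$.

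Put $z_3=m$ and $z_4=-1$. Let $H$ be the blow-up at the eight points $z_i$ and $-z_i$, with exceptional curves $e_i$ and $e_i'$. Let $f_1$, $f_2$ be the classes of the fibers of $x$ and $y$. The restriction $\Phi^\perp\to\Pic^0(\Phi)=\C^*$ is given by the homomorphism
\[
\per\colon\quad f_1\mapsto m,\quad f_2\mapsto-1,\quad e_i\mapsto z_i,\quad e_i'\mapsto-z_i.
\]
Since $\per(\Phi)=\omega^2$ has order three, $|3\Phi|$ is an elliptic pencil with triple fiber $3\Phi$. We have $D=f_1+f_2-e_1-e_2-e_3$. Consider the classes
\begin{align*}
B_1&=f_1-e_3'-e_4, & B_3&=\theta B_1, & A&=\Phi+f_1+f_2-e_1-e_2'-e_3-e_4,\\
B_2&=\Phi+f_2-e_1-e_2, & B_4&=\theta B_2, & A'&=\Phi+f_1+f_2-e_1'-e_2-e_3-e_4,
\end{align*}
and the curve $R=\{y=0\}$, of class $f_2-e_4-e_4'$.

\begin{lemma}\label{lemma:I4}
These classes are $(-2)$-curves. The reducible fibers of $H$ are $B_1+B_2+B_3+B_4$, $A+\theta A$, $A'+\theta A'$, and a fiber with two components containing $R$. Conditions \textup{(H1)--(H3)} hold.
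\end{lemma}

\begin{proof}
Each class $\alpha$ above has $\alpha^2=-2$, $\alpha\cdot\Phi=0$, $\per(\alpha)=1$, and positive degree on $f_1+f_2$. By Serre duality $H^2(\alpha-\Phi)=H^2(\alpha)=0$. So $H^1(\alpha)$ surjects onto $H^1(\OO_\Phi)\neq0$. Since $\chi(\alpha)=0$, the class $\alpha$ is effective, and it is supported in fibers.

Let $\Lambda\subset\Phi^\perp/\Z\Phi\cong E_8$ be the lattice generated by the fiber components. These lie in the kernel of $\per$, and $\per(\Phi^\perp)$ contains $m$ and $z_1$. So $\Lambda$ has rank at most $6$. It contains the root lattice $A_3\oplus A_1^{\oplus3}$ spanned by $B_1,B_2,B_3,A,A',R$. Every even overlattice of this root lattice has index at most two. Hence its primitive closure is obtained by adjoining $\beta=f_1-e_3-e_4$, which satisfies
\begin{equation}\label{equation:even}
A+A'+B_1+B_3=3\Phi+2\beta.
\end{equation}
But $\per(\beta)=-1$ is not a power of $\per(\Phi)$, so $\beta\notin\Lambda$. Thus $\Lambda=A_3\oplus A_1^{\oplus3}$: there is one fiber $I_4$, and there are three fibers with two components. The identities $\sum B_i=A+\theta A=A'+\theta A'=3\Phi$ now give the first two assertions. Condition (H2) is read off from the classes.

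The involution $\theta$ preserves at least three fibers, hence all of them. Its four fixed points are isolated, so they are singular points of fibers. We claim that the fiber $C$ through $o$ is irreducible. First, $o\notin\Phi$. The fiber $I_4$ has no fixed point, because $B_i\cap\theta B_i=\varnothing$. The fiber containing $R$ already has the two singular points $(0,0)$ and $(\infty,0)$.

Suppose that $o\in A\cup\theta A$. Then $o\in A$. The conjugation $z_1\leftrightarrow z_2$ over $\Q(\omega,m)$ fixes $o$ and exchanges $A$ with $A'$. So $o\in A\cap A'=\varnothing$, which is absurd. The same argument applies to $A'$, and the claim follows. The other singular fibers, including $3\Phi$, contribute at least $11$ to $e(H)=12$. So $C$ is nodal, which is (H1).

For (H3), move $D$ in its pencil and move the blown-up points $\pm z_1,\pm z_2$ with it. The values of $\per$ on $\Phi$ and on the classes above do not change, so the fibration and the $(-2)$-curves persist. The fixed point $o$ remains the node of a fiber. It is not a base point of the pencil, so $D$ leaves it to first order.
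\end{proof}

\begin{proposition}\label{proposition:D2}
This star gives a Godeaux involution with $\pi_1(X)=\Z_2$ and $\pi_1(Y^\circ)=\Z_2^2$.
\end{proposition}

\begin{proof}
The curve $R$ meets $B$ once, on $D$. So $h$ is trivial, and $\pi_1(U)$ is the fundamental group of the complement of the arms. This complement is elliptically fibered, with the two multiple fibers $2E$ and $3\Phi$. By \eqref{equation:fibration}, $\pi_1(U)$ is abelian.

Let $a,a',b,c$ be the meridians of $A,A',B_3,C$. Then $\mu(B_2)=2b$ and $\mu(B_1)=3b$. The classes $A$, $A'$, $E$ give $2a=2a'=2c=0$. The classes $e_1',\dots,e_4'$ then give
\[
c+a+2b=c+a'+2b=c+a+a'+5b=c+a+a'+3b=0.
\]
Hence $a=a'=b=c$, of order at most two. By \eqref{equation:even}, the divisor $A+A'+B_1+B_3+C$ is $2$-divisible on $Z$, so the order is two. Now apply Corollary~\ref{corollary:cyclic}.
\end{proof}

\section{The obstruction spaces}
\label{section:obstruction}

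In this section we prove (A3) for all the stars above, together with Lemma~\ref{lemma:deform}. Call a simple normal crossing divisor $\Delta$ on a smooth projective surface $V$ \emph{unobstructed} if $H^2(\T_V(-\log\Delta))=0$. The zero divisor on a rational surface is unobstructed.

\begin{proposition}[{cf.~\cite[\S4]{PSU}}]\label{proposition:tools}
The following operations preserve unobstructedness.
\begin{enumerate}
\item[(i)] Deleting a component, or adding a smooth rational curve of self-intersection at least $-1$ which keeps the crossings normal.
\item[(ii)] Blowing up a point of $\Delta$ and taking the reduced total transform.
\item[(iii)] Adding the exceptional divisors of rational double points, if they are disjoint from $\Delta$.
\end{enumerate}
\end{proposition}

Part (i) follows from the exact sequence
\begin{equation}\label{equation:normal}
0\to\T_V(-\log(\Delta+C))\to\T_V(-\log\Delta)\to\OO_C(C)\to0.
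\end{equation}
Part (ii) is Flenner--Zaidenberg~\cite[Lemma~1.5]{FZ}. Part (iii) is \cite[Theorem~4.4]{PSU}, which extends Burns--Wahl~\cite{Burns-Wahl}.

\begin{proof}[Proof of \textup{(A3)} in Proposition~\ref{proposition:four}]
Let $\Delta\subset V_d$ be the union of the four sections, the singular fibers and $D$. For $d=1$ it is unobstructed by (i). For $d=2$, first add the six disjoint $(-2)$-curves $S_1,\dots,S_4,M,M'$ by (iii), and then the other curves by (i). By (ii), the reduced total transform of $\Delta$ on $Z$ is unobstructed, and it contains $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:deform}]
Let $\overline Z$ be the contraction of $C_1,C_2,C_3$ in $Z_0$. By \eqref{equation:-3K}, its canonical cover $\widetilde Z$ has degree three. This cover is smooth, with trivial canonical class and Euler number $3(13-6)+3=24$. So it is a K3 surface, and
\[
H^2(\T_{Z_0}(-\log(C_1+C_2+C_3)))=H^2(\T_{\overline Z})=H^2(\T_{\widetilde Z})^{\Z_3}=0.
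\]
The first equality is Y.~Lee--J.~Park~\cite[Theorem~2]{Lee-Park}. Adding the two chains $[2,2]$ by (iii), and then $E$ by (i), we see that $B_0$ is unobstructed.

The deformations of the pair $(Z_0,B_0)$ are governed by the complex $\T_{Z_0}\to\OO_{B_0}(B_0)$. Its kernel is $\T_{Z_0}(-\log B_0)$, and its cokernel consists of the first order deformations of the nodes of $B_0$. So there is no local-to-global obstruction. We get a family $(\mathcal Z,\mathcal B)$ over a disk which smooths only the node $E\cap C_3$.

Let $\mathcal F$ be the kernel of the map from the relative tangent bundle to $\OO_{\mathcal B}(\mathcal B)$. Both $\mathcal F$ and the image of this map are flat over the disk. Hence $\mathcal F|_{Z_0}$ is a subsheaf of $\T_{Z_0}(-\log B_0)$ with finite cokernel, and its $H^2$ vanishes. On a general fiber $\mathcal F$ restricts to $\T_Z(-\log B)$. Semicontinuity gives (A3).
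\end{proof}

\begin{proof}[Proof of \textup{(A3)} in Lemma~\ref{lemma:Halphen}]
Put $B'=B-D$ and $\Omega=\Omega_Z^1(\log(B'+E))$. Since $K_Z\sim E-\Phi$, the space $H^2(\T_Z(-\log(B'+E)))$ is dual to $H^0(\Omega(E-\Phi))$. As $E$ comes from a node of $C$, the bundle $\Omega$ is pulled back from $H$. So
\[
H^0(\Omega(E-\Phi))=H^0(\Omega(-\Phi))\subset H^0(\Omega).
\]
The last space vanishes by the residue sequence, because the components of $B'+E$ are linearly independent in $\Pic Z$. Thus $B'$ is unobstructed.

The sequence \eqref{equation:normal} now gives
\[
H^1(\T_Z(-\log B'))\to H^1(\OO_D(D))\cong\C\to H^2(\T_Z(-\log B))\to0.
\]
The first map sends a first order deformation of $(Z,B')$ to the obstruction to lifting $D$. Blow up the family in (H3) along the node of $C$. A first order lift of $D$ to the blown-up family would meet $E$. Its image would be a lift of the $(-1)$-curve $D\subset H$ through the node. The lift of a $(-1)$-curve is unique, so this contradicts (H3). Hence the first map is surjective.
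\end{proof}

\section{The possible fundamental groups}
\label{section:groups}

Let $X$ be any numerical Campedelli surface with a Godeaux involution. Put $G=\pialg(X)$ and $\Gamma=\pialg(Y^\circ)=G\rtimes\Z_2$. We use the following known results.
\begin{itemize}
\item[(F1)] $|G|\le9$; see \cite[Proposition~2.1]{MP}. Moreover $G\not\cong\Dih_4$; Mendes Lopes--Pardini--Reid~\cite{MPR}.
\item[(F2)] $\pialg(S)$ is cyclic of order at most $5$; Miyaoka~\cite{Miyaoka}, Reid~\cite{Reid-Godeaux}.
\item[(F3)] Suppose $|G|=9$, and let $\widetilde X\to X$ be the \'etale $G$-cover. Then $H^0(K_{\widetilde X})$ has a basis of eigenvectors $z_\chi$, one for each nontrivial character $\chi$. The products $z_\chi z_{\chi^{-1}}$ span $H^0(2K_X)$; Mendes Lopes--Pardini~\cite[Proposition~2.4 and proof of Theorem~4.4]{MP}.
\end{itemize}
The loops about the four nodes of $Y$ give involutions $s_1,\dots,s_4\in\Gamma\setminus G$, and $\pialg(S)=\Gamma/\langle\!\langle s_1,\dots,s_4\rangle\!\rangle$.

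\begin{lemma}\label{lemma:restrictions}\leavevmode
\begin{enumerate}
\item[(a)] The $s_i$ have the same image in $\Gamma^{\mathrm{ab}}$. Hence $\pialg(S)$ is the group of coinvariants of $\sigma$ on $G^{\mathrm{ab}}$.
\item[(b)] Every subgroup of index two in $\Gamma$ which does not contain $s_1$ is the algebraic fundamental group of a numerical Campedelli surface with a Godeaux involution and quotient $Y$.
\item[(c)] If $|G|=9$, then $\sigma$ does not act on $G$ by $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that a character of $\Gamma$ is nontrivial on exactly $j$ of the $s_i$. The associated cyclic cover gives a line bundle $\mathcal L$ on $S$ which is numerically half the sum of the corresponding $j$ disjoint $(-2)$-curves. Then $\mathcal L^2+K_S\cdot\mathcal L=-j/2$ is even, so $j=0$ or $j=4$. This proves the first assertion. The second follows because $\pialg(S)$ is abelian by (F2).

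(b) By (a), the corresponding double cover of $Y$ is branched exactly at the four nodes. It is smooth, with $K$ nef, $K^2=2$ and $\chi(\OO)=1$. It is regular because $\Gamma$ is finite.

(c) Otherwise the involution $s_1$ of $\widetilde X$ sends $z_\chi$ to $cz_{\chi^{-1}}$ and $z_{\chi^{-1}}$ to $c^{-1}z_\chi$, for some $c\neq0$. By (F3), $\sigma$ then acts trivially on the three-dimensional space $H^0(2K_X)$. But the invariant part is $H^0(2K_S)$, which has dimension two.
\end{proof}

\begin{theorem}\label{theorem:necessary}
The groups $\pialg(S)$, $\Gamma$ and $G$ are as in one of the rows of the table in the Introduction.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:restrictions}(a) and (F2), the coinvariants of $\sigma$ on $G^{\mathrm{ab}}$ are cyclic of order at most $5$. We go through the groups of order at most $9$.

Let $G=\Z_n$, so that $\Gamma=G(n,k)$. Either $k=\pm1$, or $n=8$ and $k\in\{3,5\}$. If $k=1$, then $n\le5$. If $k=-1$, then $n\neq9$ by Lemma~\ref{lemma:restrictions}(c). Also $n\neq8$ in this case, since Lemma~\ref{lemma:restrictions}(b) would give a numerical Campedelli surface with group $\Dih_4$.

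For $G=\Z_2^3$ the coinvariants have rank at least two, which is impossible. For $G=\Z_2^2$, $\Z_4\times\Z_2$ or $Q_8$, the involution must act nontrivially on the quotient $\Z_2^2$ of $G$. Such an involution is unique up to conjugacy in $\operatorname{Aut}(G)$. We get $\Gamma=\Dih_4$, $N_{16}$ and $G(8,3)$ respectively.

For $G=\Z_3^2$, the action is neither $1$ nor $-1$, so $\Gamma=\Dih_3\times\Z_3$. For $G=\Dih_3$ we have $\Gamma=\Dih_6$. In each case the coinvariants are the listed group for $S$.
\end{proof}

\begin{theorem}\label{theorem:existence}
Each of the seventeen possibilities in the table occurs, with the listed groups as topological fundamental groups.
\end{theorem}

\begin{proof}
It suffices to give examples with finite $\pi_1(X)$, since then the topological and algebraic groups agree. Propositions~\ref{proposition:four}, \ref{proposition:three}, \ref{proposition:D6} and~\ref{proposition:D2} realize the nine rows with
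\[
\pi_1(Y^\circ)=\Dih_4,\ \ \Z_4\times\Z_2,\ \ G(8,3),\ \ G(8,5),\ \ \Dih_7,\ \ \Z_6,\ \ \Dih_3,\ \ \Dih_6,\ \ \Z_2^2.
\]
By Theorem~\ref{theorem:necessary}, the other five rows are realized by the following known Godeaux involutions.
\begin{itemize}
\item $\pi_1(X)=1$; H.~Park--D.~Shin--Urz\'ua~\cite{PSU}.
\item $\pi_1(X)=\Z_5$ and $\pi_1(S)=1$; Barlow~\cite{Barlow-Invent}.
\item $\pi_1(X)=\pi_1(S)=\Z_5$; Catanese~\cite{Catanese}.
\item $\pi_1(X)=\Z_4\times\Z_2$; Barlow~\cite{Barlow-Duke}.
\item $\pi_1(X)=\Z_3^2$; Calabri--Mendes Lopes--Pardini~\cite[\S5, Example~2]{CMP}, with \cite[Proposition~4.3]{MP} for the topological group.
\end{itemize}

Three rows have two entries for $X$. For $\Dih_4$ and $G(8,3)$ we constructed the cyclic one, and Lemma~\ref{lemma:restrictions}(b) gives the second double cover of $Y$, with group $\Z_2^2$ or $Q_8$. For $\Dih_6$ we constructed $\pi_1(X)=\Dih_3$. If $s_1$ were the central involution, then all the $s_i$ would be, by Lemma~\ref{lemma:restrictions}(a). This would give $\pi_1(S)=\Dih_3$, contrary to (F2). So $s_1\notin\Z_6$, and Lemma~\ref{lemma:restrictions}(b) gives a double cover of $Y$ with fundamental group $\Z_6$.
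\end{proof}

\end{document}
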